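\documentclass[twocolumn,twoside]{revtex4}
\usepackage{amsmath}
\def\lqcd{\Lambda_{\rm QCD}}
\newcommand{\nn}{\nonumber}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{Factorization of charming penguins in hadronic $B$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SCET factorization formula for charmless two-body $B$ decays contains an unfactorized amplitude from $c\bar c$ pairs near threshold. It has been estimated to be of relative order $\alpha_s v$, or $\alpha_s v^3$ once phase space is counted. I prove that, at every order in $\alpha_s$, long-lived charm quarks contribute less than any power of $\lqcd/m_b$. The result holds for fixed $m_c/m_b$ whenever $m_b$ is not an even multiple of $m_c$. It follows from an inequality obeyed by every Feynman graph of the decay, with a constant independent of the graph. Neither quark-hadron duality nor a list of momentum regions is assumed.
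\end{abstract}

\maketitle

\section{Introduction}

CP asymmetries in charmless $B$ decays probe the flavor structure of the standard model, but only as far as the strong phases entering them are understood. For a heavy $b$ quark, soft-collinear effective theory (SCET)~\cite{SCET} expresses the amplitudes through calculable kernels and a few real hadronic functions. One contribution was left outside this description. A charm quark pair produced near threshold might travel a distance $1/\lqcd$ before annihilating, and acquire a non-perturbative phase on the way. In the SCET analysis of the data this charming penguin~\cite{cpens} is a free complex parameter, and it supplies all of the strong phases~\cite{Bauer}.

The purpose of this paper is to show that charm loops in these decays are short distance effects, to all orders in $\alpha_s$ and at every power of $\lqcd/m_b$.

\section{Factorization in $B\to M_1M_2$}

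The factorization formula of Refs.~\cite{bprs,Bauer} reads
\begin{align}\label{fact}
A={}&\frac{G_Fm_B^2}{\sqrt2}\Big[\Big\{f_{M_1}\!\int\! du\,dz\,T_{1J}(u,z)\zeta_J^{BM_2}(z)\phi^{M_1}(u)\nn\\
&+f_{M_1}\zeta^{BM_2}\!\int\! du\,T_{1\zeta}(u)\phi^{M_1}(u)\Big\}+\{1\leftrightarrow2\}\nn\\
&+\lambda_c^{(f)}A_{c\bar c}^{M_1M_2}\Big].
\end{align}
Here the $T$'s are hard kernels, $\phi^M$ is a distribution amplitude, and $\zeta,\zeta_J$ are $B\to M$ matrix elements. The last term was not factorized. It was estimated as $A_{c\bar c}/A_{\rm LO}\sim\alpha_s(2m_c)\,v$, where $v$ is the relative velocity of the pair and $m_cv^2\sim\lqcd$.

QCD factorization~\cite{QCDF} has no such term. Beneke, Buchalla, Neubert and Sachrajda argued that the integral over $u$ smears the threshold, so that duality applies~\cite{comment,duality}; see also Ref.~\cite{FH}. They also noted that the threshold occupies only a range of order $v^2$ in $u$, which turns $v$ into $v^3$. Soft gluons may change this piece by order one if $m_cv^2\sim\lqcd$~\cite{duality}, while for $m_cv^2\gg\lqcd$ it is perturbative up to terms of order $(\lqcd/m_b)^4$~\cite{comment}. The reply was that these arguments presuppose factorization, since soft Wilson lines need not cancel between the production and annihilation points~\cite{reply,JRS}. Factorization is supported by calculations through order $\alpha_s^2$~\cite{NNLO} and by sum rules~\cite{KMM}, but I know of no proof for general graphs.

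General results on momentum regions do not settle the question. The Coleman-Norton argument needs care for massless lines~\cite{CN}. Threshold regions arise from cancellations in the interior of Feynman parameter space~\cite{JSS}, whereas the all-order theorems of Ref.~\cite{regions} concern regions without such cancellations in massless graphs.

We will confirm the smearing picture of Refs.~\cite{comment,duality}, and replace the suppression by $v^3$ with a suppression beyond all powers. We set $m_b=1$ and write $\mu=m_c/m_b$ and $x=\lqcd/m_b$. The limit is $x\to0$ at fixed $\mu$, and the only condition on the masses is
\begin{equation}\label{kappa}
\kappa\equiv\min\Big\{2\mu,\ \min_{k=1,2,\ldots}|1-2k\mu|\Big\}>0 .
\end{equation}
For $\mu=0.3$ one has $\kappa=0.2$.

The derivation has three steps. We first bound the proper time of the charm lines by the gradient of the phase of the integrand. We then control the bottom lines, which do live for a long time. Finally we rotate the integration contour. The two bounds are the new ingredients. The use of Schwinger parameters and interpolating currents in factorization proofs goes back to Ref.~\cite{ER}, and rotating the parameters along the gradient of the phase is a known technique~\cite{HM}.

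\subsection{The correlation function}

The decay amplitude is the residue at the three meson poles of
\begin{align}
G=\int\! d^4y\,&d^4y_1\,d^4y_2\;e^{ip_1\cdot y_1+ip_2\cdot y_2}\nn\\
&\times\langle0|T\,J_1(y_1)J_2(y_2)H_W(y)J_B^\dagger(0)|0\rangle ,
\end{align}
where the $J$'s are local currents without charm fields. This includes all emission, spectator and annihilation topologies. The small invariants are
\begin{equation}
\delta_0=(p_1+p_2)^2-1\sim x,\qquad \delta_{1,2}=p_{1,2}^2\sim x^2 .
\end{equation}
Since individual graphs have cuts in place of meson poles, we approach the real axis from above, with
\begin{equation}\label{sector}
\beta\le\arg\delta_j\le\pi-\beta
\end{equation}
for some $0<\beta\le\pi/4$. We will see that $\beta$ may tend to zero with $x$. Light quarks are massless. To make the integrals converge absolutely we replace $i0$ by $i\lambda^2$, where $\lambda$ is any fixed positive power of $x$.

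Consider a connected graph with $n$ lines of masses $\mu_l\in\{0,\mu,1\}$. Call the vertices of $J_B,J_1,J_2$ simply $0,1,2$. The Schwinger representation is~\cite{graphs}
\begin{align}
G_\Gamma&=\int_0^\infty\prod_l d\alpha_l\;{\cal N}(\alpha)\,e^{i\Phi},\label{schw}\\
\Phi&=\Phi_0+\sum_{j=0}^2\delta_jR_j+i\lambda^2\sum_l\alpha_l ,\nn\\
\Phi_0&=R-\sum_l\alpha_l\mu_l^2,\qquad R\equiv R_0,\quad R_j=F_j/U .\nn
\end{align}
For a subgraph $\cF$, let $w(\cF)$ be the product of the $\alpha_l$ over lines not in $\cF$. Then $U$ is the sum of $w$ over spanning trees, and $F_j$ is its sum over spanning two-forests that separate vertex $j$ from the other two. The prefactor ${\cal N}$ is a power of $U$ times a polynomial in the $\alpha_l$, masses and external momenta.

We use the standard analogy with a network of resistances $\alpha_l$~\cite{graphs}. Orient the lines. Let $a_l$ be the currents when a unit current enters at $0$ and leaves at $1$. Let $X$ be the potential that vanishes at $0$ and increases by $\alpha_la_l$ along $l$. Define $b_l$ and $Y$ in the same way for a unit current from $0$ to $2$. The maximum principle and reciprocity give
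\begin{gather}
|a_l|,|b_l|\le1,\quad 0\le X\le X(1),\quad 0\le Y\le Y(2),\nn\\
R=\sum_l\alpha_la_lb_l=X(2)=Y(1).\label{recip}
\end{gather}
Varying $\alpha$ changes the currents by circulations, which do not affect this sum to first order. Hence
\begin{equation}
g_l\equiv\alpha_l\frac{\partial\Phi_0}{\partial\alpha_l}=\alpha_lr_l,\qquad r_l=a_lb_l-\mu_l^2 .
\end{equation}
The quantity $r_l$ is the virtuality of the line momentum $a_lp_1+b_lp_2$ at $x=0$. We define
\begin{equation}
\Delta=\sum_l|g_l|,\qquad t=\sum_{l\,\in\,{\rm charm}}\alpha_l,\qquad T_c=\mu^2t .
\end{equation}
The Landau equations are $\Delta=0$. A pair that lives for a proper time $\tau$ has $T_c\sim m_c\tau$. A long distance charming penguin would require $T_c\sim1/x$ while the phase is nearly stationary, $\Delta\lesssim1$.

\subsection{A bound on the charm proper time}

We now show that, for every graph and all $\alpha_l>0$,
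\begin{equation}\label{main}
T_c\le K\Delta,\qquad K=1+\frac6\kappa+\frac2{\kappa^2}.
\end{equation}
No scaling of the $\alpha_l$ is assumed, so all soft and collinear limits of the other lines are covered.

View each line as an interval of length $\alpha_l$ on which $X$ and $Y$ are linear. Let $\int_E$ denote integration over a subset $E$ of these intervals, and put $\Delta(E)=\int_E|r|$.

Take a continuous piecewise linear function $h$. Multiply the increment of $h(X)$ along each line by $a_l$ or $b_l$ and sum over lines. Current conservation gives
\begin{align}
\int h'(X)\,a^2&=h(X(1))-h(0),\nn\\
\int h'(X)\,ab&=h(R)-h(0).\nn
\end{align}
Thus for any finite union of intervals $S\subset[0,R]$, of total length $|S|$,
\begin{equation}\label{coarea}
\int_{X\in S}a^2=\int_{X\in S}ab=|S| .
\end{equation}
The same holds with $(X,a)$ and $(Y,b)$ exchanged.

Let $\cA=\{X<R\}$ and $\cB=\{Y<R\}$. By Eqs.~(\ref{recip}) and~(\ref{coarea}), $ab$ integrates to zero over each of the complements $\cA^c$ and $\cB^c$. Since $\mu_l^2=ab-r$,
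\begin{equation}\label{outside}
\int_{\cA^c}\mu_l^2\le\Delta(\cA^c),\qquad\int_{\cB^c}\mu_l^2\le\Delta(\cB^c).
\end{equation}
Inclusion-exclusion gives $\int_{\cA\cap\cB}ab=R+\int_{\cA^c\cap\cB^c}ab$. Together with $-ab\le|r|$ this yields
\begin{align}\label{Q}
Q&\equiv\int_{\cA\setminus\cB}a^2+\int_{\cB\setminus\cA}b^2+\int_{\cA\cap\cB}(a-b)^2\nn\\
&=2R-2\int_{\cA\cap\cB}ab=-2\int_{\cA^c\cap\cB^c}ab\le2\Delta .
\end{align}
Equations~(\ref{outside}) and~(\ref{Q}) say that a long-lived massive line must have $a\simeq b$, and so be at rest in the $B$ frame. Energy conservation forbids this for charm, as we now show.

Let $S$ be the set of levels $s\in(0,R)$ of $X$ that are crossed by a charm line. We may ignore the finitely many levels that contain a vertex. The whole unit current crosses each level in the direction of increasing $X$, so $\sum|a_l|=1$ over the crossing lines. Charm lines form closed loops, and cross a level an even number of times. For $s\in S$ the masses of the crossing lines therefore add up to $j+2k\mu$, with integers $j\ge0$ and $k\ge1$. By Eq.~(\ref{kappa}),
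\begin{equation}
\kappa\le\sum_{l\ {\rm crossing}\ s}\big||a_l|-\mu_l\big| .
\end{equation}
Let $W\subset\cA$ be the set of points with $X\in S$ and $a\ne0$. Integrating over $s\in S$ gives
\begin{equation}
\kappa|S|\le\int_W|a|\,\big||a|-\mu_l\big|\le\int_W|a^2-\mu_l^2| .
\end{equation}

On $W\cap\cB$ write $a^2-\mu_l^2=a(a-b)+r$. By the Cauchy-Schwarz inequality and Eq.~(\ref{coarea}), this part contributes at most $\sqrt{|S|Q}+\Delta(\cB)$. On $W\setminus\cB$ bound the integrand by $a^2+\mu_l^2$, which gives at most $Q+\Delta(\cB^c)$. Therefore
\begin{equation}
\kappa|S|\le\sqrt{2\Delta|S|}+3\Delta\le\frac\kappa2|S|+\Big(3+\frac1\kappa\Big)\Delta ,
\end{equation}
or $|S|\le(K-1)\Delta$.

Finally, almost every point on a charm line lies in one of three disjoint sets. On $W$, Eq.~(\ref{coarea}) gives $\int_W\mu_l^2\le|S|+\Delta(W)$. On $\cA^c$ we have Eq.~(\ref{outside}). The remaining points have $a=0$, and hence $\mu^2=|r|$. Adding these contributions gives $T_c\le|S|+\Delta$, which proves Eq.~(\ref{main}).

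\subsection{The bottom lines}

The initial $b$ quark lives for a time $1/x$, so $\Phi_0$ is a difference of large terms even when $\Delta\sim1$. To control its higher derivatives we must show that these terms cancel monomial by monomial.

For a forest $\cF$ in $F_0$, let $\nu_\cF$ be the number of bottom lines joining its two trees. Call a pair $(l,\cT)$ of a bottom line and a spanning tree \emph{good} if $l$ lies on both tree paths $0\to1$ and $0\to2$, and \emph{bad} otherwise. A pair is good exactly when removing $l$ from $\cT$ leaves a forest $\cF$ in $F_0$, and then $\alpha_lw(\cT)=w(\cF)$. Each forest arises from $\nu_\cF$ good pairs. It follows that
\begin{align}
\Phi_0&=(F_+-F_-)/U-T_c,\qquad F_+=\sum_{\nu_\cF=0}w(\cF),\nn\\
F_-&=\sum_{\rm bad}\alpha_lw(\cT)+\sum_{\nu_\cF\ge2}(\nu_\cF-1)\,w(\cF).\label{Fpm}
\end{align}
Both $F_\pm$ have non-negative coefficients.

Choose a tree at random with probability $w(\cT)/U$. Kirchhoff's theorem states that $a_l$ is the average of the unit flow along the tree path $0\to1$~\cite{graphs}. The probability that $l$ is not on this path is thus at most $1-|a_l|$. For a bottom line,
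\begin{equation}\label{prob}
1-|a_l|\le1-a_lb_l=|r_l| ,
\end{equation}
and likewise for the path $0\to2$. The bad pairs therefore contribute at most $2\Delta$ to $F_-/U$.

For the second sum, use $\nu-1\le\nu(\nu-1)/2$. Let $w_{ll'}$ be the sum of $w(\cF)/U$ over forests whose trees are joined by both of the bottom lines $l\neq l'$. Adding $l$ to such a forest gives a tree without $l'$, and different forests give different trees. By Eq.~(\ref{prob}), $w_{ll'}\le\alpha_l|r_{l'}|$. The same holds with $l\leftrightarrow l'$, so
\begin{equation}
w_{ll'}\le\sqrt{|g_lg_{l'}|}\le\tfrac12\big(|g_l|+|g_{l'}|\big).
\end{equation}
Summing over pairs of the $n_b$ bottom lines gives $F_-/U\le(n_b+3)\Delta/2$.

Since $\Phi_0$ is homogeneous of degree one, $|\Phi_0|=|\sum_lg_l|\le\Delta$. Eliminating $F_+$ with Eq.~(\ref{Fpm}) and using Eq.~(\ref{main}), we find
\begin{equation}\label{H}
H\equiv\frac{F_++F_-}{U}+T_c\le(n_b+4+2K)\,\Delta .
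\end{equation}
The gradient of the phase is thus at least a fixed fraction of the sum of the magnitudes of its terms.

\subsection{Rotating the contour}

Below, $c$ and $C$ denote positive constants that may depend on the graph and on $\mu$, but not on $\alpha$, $x$ or $\beta$. For the moment we include a factor $\prod_l\alpha_l^\omega$ in ${\cal N}$, with $\omega$ large enough to remove all ultraviolet divergences.

Under $\alpha_l\to\alpha_le^{\xi_l}$ with small complex $\xi_l$, a polynomial with non-negative coefficients changes by a relative amount at most $C|\xi|$, uniformly in $\alpha$. The same is true of ratios of such polynomials. By Eq.~(\ref{Fpm}), $\Phi_0(\alpha e^\xi)$ and $H(\alpha e^\xi)$ are then analytic and bounded by $2H(\alpha)$ in a fixed neighborhood of $\xi=0$. Cauchy's estimate bounds their first and second derivatives by $CH$. In particular $|g|\le CH$, while Eq.~(\ref{H}) gives $|g|\ge\Delta/\sqrt n\ge cH$.

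Now deform the contour according to
\begin{equation}\label{contour}
\alpha_l\to\alpha_le^{is\theta_l},\qquad\theta_l=\frac{\eta\beta\,g_l}{1+H},\qquad0\le s\le1 ,
\end{equation}
with a small constant $\eta$. The angles are at most $C\eta\beta$, the Jacobian is bounded, and $U$ has no zeros on these contours. Taylor's theorem gives, for small enough $\eta$,
\begin{align}
{\rm Im}\,\Phi_0&\ge s\,\theta\cdot g-Cs^2|\theta|^2H\nn\\
&\ge\frac{s\eta\beta}{2}\frac{|g|^2}{1+H}\ge cs\beta\,\frac{H^2}{1+H}.
\end{align}
We also choose $\eta$ so that the phases of the $R_j$ and $\alpha_l$ stay below $\beta$. Then ${\rm Im}(\delta_jR_j)\ge0$ by Eq.~(\ref{sector}), and the last term of $\Phi$ has imaginary part at least $\lambda^2\sum_l\alpha_l/2$. There are no boundary terms, so by Cauchy's theorem the integral is independent of $s$. We take $s=1$.

Next replace the squared charm mass by a complex number $z$, keeping the contour fixed. This changes $\Phi$ by at most $|z-\mu^2|\,t\le|z-\mu^2|H/\mu^2$. Since $H^2/(1+H)\ge H-1$, there is a disc
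\begin{equation}
D=\{|z-\mu^2|<\rho\beta\},
\end{equation}
with $0<\rho<\mu^2$ independent of $x$ and $\beta$, in which
\begin{equation}\label{damp}
|e^{i\Phi}|\le C\exp\Big(-c\beta\,T_c-\frac{\lambda^2}{2}\sum_l\alpha_l\Big).
\end{equation}
The rotated integral is analytic in $D$. For $|z-\mu^2|<\lambda^2/4$ the deformation remains valid, so it equals the original integral there. By analyticity the two agree at all points of $D$ with ${\rm Im}\,z\le0$.

It remains to remove the ultraviolet regulator. We use Hepp sectors~\cite{Hepp}, ordering the parameters and writing $\alpha_j=y_jy_{j+1}\cdots y_n$ with $y_j\le1$ for $j<n$. In each sector one monomial of $U$ divides all the others. Every monomial of $F_j$ and $F_\pm$ is some $\alpha_l$ times a monomial of $U$, and $a_l,b_l$ are averages over trees. Hence $R_j$, $H$ and $\theta_l$ are smooth on the closed sector, with derivatives bounded by polynomials in $y_n$.

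The rotated integrand is therefore a product of powers of the $y_j$ and a smooth function. Each derivative of this function obeys Eq.~(\ref{damp}) up to a polynomial in $y_n$. Finitely many partial integrations continue the integral to $\omega=0$ in dimensional regularization, and the $y_n$ integral then gives at most a power of $1/\lambda$. Counterterm graphs are treated identically.

We have proved the following.

\medskip\noindent{\bf Theorem.} {\it Let $\kappa>0$. For every graph, each coefficient of the expansion of $G_\Gamma$ around four dimensions is analytic in the squared charm mass in the disc $D$, and
\begin{equation}\label{bound}
|G_\Gamma(z)|\le Cx^{-p},\qquad z\in D,
\end{equation}
for some finite $p$ independent of $x$ and $\beta$. On the contour~(\ref{contour}) the charm proper time is exponentially damped, as in Eq.~(\ref{damp}).}

\subsection{The factorization formula}

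A gauge invariant way to remove long-lived charm quarks is to give them a width, $z=\mu^2-i\gamma$. For any $N\geq1$ we define $G_{\rm LD}$ by
\begin{equation}\label{LD}
G_\Gamma(\mu^2)=\sum_{j=1}^N(-1)^{j-1}\binom Nj G_\Gamma(\mu^2-ij\gamma)+G_{\rm LD}.
\end{equation}
Apart from the smooth mass dependence of the numerators, $G_{\rm LD}$ is the integral~(\ref{schw}) with a factor $(1-e^{-\gamma t})^N$ inserted. Choose $\gamma=x^\sigma$ with any $0<\sigma<1$. Then $G_{\rm LD}$ contains the whole contribution of charm lifetimes much longer than $x^{-\sigma}$, including the non-relativistic region that defines $A_{c\bar c}$.

On the other hand, $G_{\rm LD}$ is an $N$-th finite difference of an analytic function. For $N\gamma\le\rho\beta/2$, Cauchy's estimate and Eq.~(\ref{bound}) give
\begin{equation}\label{result}
|G_{\rm LD}|\le C_N\,\beta^{-N}\Big(\frac{\lqcd}{m_b}\Big)^{\sigma N-p}.
\end{equation}
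Since $p$ does not depend on $N$, this can be made smaller than any given power. The conclusion survives for $\beta=x^{\sigma/2}$, so the invariant masses may be resolved much more finely than the hadronic scale.

We can also conclude that stable charm quarks add no terms to the heavy quark expansion. Fix $\beta$, and let $D_-\subset D$ be a closed disc in the lower half plane. For $z\in D_-$ all charm denominators satisfy $|k^2-z|\ge c$ for real $k$. There is then no charm mode, and the SCET expansion has charm only in its Wilson coefficients. Write this expansion, uniformly on $D_-$, as
\begin{equation}\label{exp}
G_\Gamma(z)=\sum_{s_j<M}c_j(z)\,x^{s_j}\ln^{k_j}\!x+{\cal O}(x^M),
\end{equation}
with finitely many terms and arbitrarily large $M$.

\medskip\noindent{\bf Corollary.} {\it If Eq.~(\ref{exp}) holds on $D_-$, then the $c_j$ extend analytically to $D$, and the same expansion holds at the physical charm mass.}

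\medskip
To see this we use the two-constants theorem. It states that an analytic function bounded by $m$ on $D_-$ and by $m'\ge m$ on $D$ is bounded by $m^\vartheta m'^{\,1-\vartheta}$ on a compact subset of $D$. The exponent $\vartheta>0$ depends only on the three sets.

The functions $x^{s_j}\ln^{k_j}\!x$ are linearly independent on geometric sequences. A finite combination $h_x$ of the values of $G_\Gamma$ at $x,x/2,x/4,\ldots$, with coefficients ${\cal O}(x^{-s_j-1})$, therefore equals $c_j+{\cal O}(x^{M-s_j-1})$ on $D_-$. By Eq.~(\ref{bound}), on compact subsets of $D$,
\begin{equation}
h_x-h_{x/2}={\cal O}\big(x^{\vartheta M-(1-\vartheta)p-s_j-1}\big).
\end{equation}
For large $M$ the exponent is positive. The sequence $h_{x/2^k}$ then converges uniformly and continues $c_j$ analytically.

On a slightly smaller disc than $D$, the remainder in Eq.~(\ref{exp}) is now bounded by a power of $1/x$ that does not depend on $M$. A second use of the two-constants theorem shows that its order at $z=\mu^2$ tends to infinity with $M$. This proves the corollary.

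Combining it with the SCET treatment of the light modes~\cite{bprs}, which I take over without change, gives Eq.~(\ref{fact}) with
\begin{equation}\label{zero}
A_{c\bar c}^{M_1M_2}=0
\end{equation}
to all orders in $\alpha_s$. The charm loops belong entirely to the Wilson coefficients, evaluated at $m_c^2-i0$. No operator with non-relativistic charm fields is needed at any subleading power either. Short distance charm loops still generate ordinary power corrections, for example through the emission of a soft gluon.

\section{Phenomenology}

\subsection{Counting of hadronic parameters}

In the counting of Ref.~\cite{Bauer}, each independent $A_{c\bar c}$ accounts for two real parameters. Equation~(\ref{zero}) removes them, with the result shown in Table~\ref{tab}. All strong phases at leading power then come from the hard kernels, and are calculable in $\alpha_s(m_b)$. This justifies the treatment of charm loops used in QCD factorization.

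\begin{table}[h]
\begin{tabular}{l|cc|cc}
 &\multicolumn{2}{c|}{SCET+SU(2)}&\multicolumn{2}{c}{SCET+SU(3)}\\
 &Ref.~\cite{Bauer}&here&Ref.~\cite{Bauer}&here\\\hline
$B\to\pi\pi$&4&2&4&2\\
$B\to K\pi$&+5&+3&+0&+0\\
$B\to K\bar K$&+3&+1&+0&+0
\end{tabular}
\caption{Real hadronic parameters at leading power and lowest order in $\alpha_s(m_b)$. Entries with a plus sign are in addition to the rows above.\label{tab}}
\end{table}

I do not claim that the reduced set describes the data. The fitted penguin amplitudes also absorb power corrections, and the chirally enhanced ones are numerically large~\cite{comment}. The result restricts how such a fit can be interpreted: within the heavy quark expansion, a large penguin phase cannot be assigned to an ${\cal O}(v)$ threshold term.

\subsection{What happens at threshold}

It is instructive to locate the threshold in the lowest order penguin graph. Contract the hard gluon and let the spectator be soft. Give each charm line the parameter $t/2$, and give the constituents of the emitted meson $M_2$ parameters $\alpha_q,\alpha_{\bar q}\gg t$. Their momentum fractions are $u=\alpha_{\bar q}/(\alpha_q+\alpha_{\bar q})$ and $\bar u=1-u$. The charm lines carry $a=1/2$ and $b=\bar u/2$, and are on shell at $\bar u=4\mu^2$.

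However, the potential difference $t/4$ across the pair drives a current $t/[4(\alpha_q+\alpha_{\bar q})]$ forward through one constituent and backward through the other. At threshold this gives
\begin{equation}
g_q=-g_{\bar q}=\frac{t\,u\bar u}{4},\qquad \Delta=2(1-4\mu^2)\,T_c .
\end{equation}
The phase is not stationary, because the antiquark is emitted late and cannot catch up with the quark. The example also shows that the constant in Eq.~(\ref{main}) must diverge as $m_b\to2m_c$.

The relation to the earlier estimates can be seen from a schematic formula, which is not part of the proof. If the emitted meson is described by its distribution amplitude, the threshold term has the form
\begin{equation}
\frac{A_{c\bar c}}{A_{\rm LO}}\sim\alpha_s\!\int_{\tau\gtrsim1/x}\!\frac{d\tau}{\tau^{3/2}}\,\Sigma(x\tau)\!\int\! du\,\phi(u)\chi(u)\,e^{iE\tau}.
\end{equation}
Here $E=\sqrt{\bar u}-2\mu$, and $\chi$ is a smooth window of fixed width around threshold. The function $\Sigma$, taken to be bounded, contains the Coulomb interaction and the uncanceled Wilson lines.

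Setting $E=0$ gives $\sqrt x\sim v$. If $\phi\chi$ has $k$ integrable derivatives, $k$ partial integrations in $u$ give $v^{1+2k}$ instead. The phase space estimate corresponds to $k=1$, and Eq.~(\ref{result}) to arbitrary $k$. The Wilson lines indeed fail to cancel at large $\tau$, as stressed in Refs.~\cite{reply,JRS}, but that region is removed by destructive interference.

\subsection{Isosinglet mesons and other final states}

The proof did not use the spin or flavor of the currents, beyond the absence of charm fields. It therefore applies to gluonic currents, and removes the additional parameter $A_{cc,g}$ introduced for $\eta$ and $\eta'$ in Ref.~\cite{ZW}. With SU(3), the leading power description including these mesons has four real parameters in place of eight.

It also applies to transversely polarized vector mesons, for which charming penguins were proposed as a leading order source~\cite{bprs}, and to charmless two-body decays involving baryons. In each case long-lived charm quarks obey Eq.~(\ref{result}), whatever the factorization properties of the light modes may be.

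\section{Conclusions}

I have shown that in every Feynman graph for a charmless two-body $B$ decay, the proper time of the charm quarks is bounded by a universal multiple of the gradient of the phase. As a consequence each graph is analytic in $m_c^2$ in a disc that does not shrink as $\lqcd/m_b\to0$, and long distance charm contributions fall faster than any power. The unfactorized term can be dropped from the SCET formula.

Like other factorization proofs, this one works order by order in $\alpha_s$, and concerns the asymptotic expansion at fixed $m_c/m_b$. It gives no numerical bound on ordinary power corrections, or on effects beyond all powers at the physical quark masses.

\end{document}
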